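\documentclass[12pt]{article}

\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\poly{{\mathrm{poly}}}
\def\B{{\{0,1\}}}

\begin{document}

\title{Capacity achieving multiwrite WOM codes by greedy labeling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Shpilka's theorem that, for every number of writes $t$, there are explicit deterministic binary WOM codes within $\epsilon$ of capacity, of block length $N=(t/\epsilon)^{O(t/(\delta\epsilon))}$, that can be encoded and decoded in time $N^{1+\delta}$. We label the states of a short block with messages in one greedy pass, and then repeat the block. The proof uses no hash functions, finite fields or side information. It also gives linear time on a RAM at block length $(t/\epsilon)^{O(t/\epsilon)}$, and it extends to larger alphabets.
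\end{abstract}

\section{Introduction}

A {\em write-once memory} (WOM) is an array of binary cells that start at $0$ and can be raised to $1$, but never lowered. Rivest and Shamir \cite{RS82} discovered that such a memory can be reused: if each new message may destroy the previous one, then $N$ cells can store more than $N$ bits over their lifetime. The difficulty is that the decoder sees only the current contents of the memory, and cannot tell which ones were written for the latest message.

Here is the formal model. We write $y\geq w$, and say that $y$ is {\em above} $w$, if the inequality holds in every coordinate.

\begin{definition}\label{def:wom}
A $t$-write binary WOM code of length $N$ has message sets $\Omega_1,\ldots,\Omega_t$, state sets $V_0=\{\vec 0\}$ and $V_1,\ldots,V_t\subseteq\B^N$, encoders $E_i:V_{i-1}\times\Omega_i\to V_i$ and decoders $D_i:V_i\to\Omega_i$, such that
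$$E_i(w,x)\geq w \qquad\text{and}\qquad D_i(E_i(w,x))=x$$
for all $1\leq i\leq t$, $w\in V_{i-1}$ and $x\in\Omega_i$. Round $i$ has rate $(\log|\Omega_i|)/N$, and the rate of the code is the sum of the rates of its rounds.
\end{definition}

As usual, both sides know the number of the round. Codes over $\{0,\ldots,q-1\}$ are defined in the same way.

The achievable rates are known \cite{RS82,Hee85,FV99}. A nonnegative vector $(R_1,\ldots,R_t)$ lies in the {\em capacity region} $C_t$ if and only if there are $p_1,\ldots,p_t\in[0,1/2]$, with $p_t=1/2$, such that for every $i$
\begin{equation}\label{eq:region}
R_i\leq \alpha_{i-1}H(p_i),\qquad\text{where}\quad \alpha_0=1,\quad \alpha_i=(1-p_i)\alpha_{i-1}.
\end{equation}
Here $\alpha_i$ is the fraction of cells that are still zero after round $i$. The largest total rate in $C_t$ is $\log(t+1)$. Shpilka \cite{Shp14} gave an explicit deterministic construction that approaches every point of $C_t$. The purpose of this paper is to give a simpler proof of his result.

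\subsection{Our results}

The following is the main theorem of \cite{Shp14}, together with the bound on the block length obtained there.

\begin{theorem}\label{thm:main}
For all $t\geq1$, $0<\epsilon\leq 1/2$ and $\delta>0$ there is an integer
$$N=N(\epsilon,\delta,t)\leq (t/\epsilon)^{O(1+t/(\delta\epsilon))}$$
with the following property. For every $(R_1,\ldots,R_t)\in C_t$ there is an explicit $t$-write binary WOM code of length $N$ whose $i$th round has rate at least $R_i-\epsilon/t$. In particular, its rate is at least $\sum_i R_i-\epsilon$. Encoding and decoding take time $N^{1+\delta}$.
\end{theorem}

The implied constant is absolute. For $\delta\leq t/\epsilon$ the bound reads $N\leq(t/\epsilon)^{O(t/(\delta\epsilon))}$. The choice $\delta=t/\epsilon$ gives the other regime mentioned in \cite{Shp14}, namely length $\poly(t/\epsilon)$ and time $N^{O(t/\epsilon)}$.

The codes are explicit in the uniform sense. One pair of deterministic algorithms encodes and decodes all of them, given $t+1$ integers that are obtained from the $\alpha_i$ by scaling and rounding. The algorithms receive no advice, and the time bound includes every table that they compute. They succeed on every sequence of messages. On a RAM, the same construction runs in time $O(N)$ at length $N=(t/\epsilon)^{O(t/\epsilon)}$, so in that model the trade-off in $\delta$ is not needed (Theorem~\ref{thm:full}).

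We also prove the $q$-ary version, which is sketched in \cite{Shp14}. Let $S_1,\ldots,S_t$ be lower-triangular column-stochastic $q\times q$ matrices. A scheme {\em realizes} them if in round $i$ it moves a fraction $(S_i)_{b,a}$ of the cells at level $a$ to level $b$. Let $X_0=0,X_1,\ldots,X_t$ be the Markov chain with these transition matrices, and let $h_i$ be the conditional entropy of $X_i$ given $X_{i-1}$.

\begin{theorem}\label{thm:large}
For all $q\geq2$, $t\geq1$, $0<\epsilon\leq1/2$ and $\delta>0$ there is an integer $N_q\leq(t/\epsilon)^{O_q(1+t/(\delta\epsilon))}$ such that for all $S_1,\ldots,S_t$ there is an explicit $t$-write $q$-ary WOM code of length $N_q$ whose $i$th round has rate at least $h_i-\epsilon/t$. Its rate is at least that of any scheme realizing $S_1,\ldots,S_t$, minus $\epsilon$. Encoding and decoding take time $N_q^{1+\delta}$.
\end{theorem}

\subsection{Comparison to the brute force scheme}\label{sec:brute}

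Placing copies of a WOM code side by side preserves its rate. So a code of length $n$ that can be built and used in time $T$ yields an efficient code of length about $nT^{1/\delta}$. This observation is from \cite[Section 1.2]{Shp14}. As noted there, exhaustive search for the short code makes $T$, and hence $N$, doubly exponential in $n$. The hashing construction of \cite{Shp14} removes one exponential: its encoder searches a space of size only $2^{O(n)}$.

We remove the same exponential directly. A decoder for $n$ cells is a table with at most $2^n$ entries, and there is no need to try all tables. A good one can be filled in entry by entry, without backtracking, in time $2^{O(n)}$.

\subsection{Comparison to earlier works}

The proof in \cite{Shp14}, which builds on the two-write codes of \cite{Shp13}, decodes a block by a truncated affine map over $\mathbb{F}_{2^n}$. The leftover hash lemma shows that most such maps are nearly onto when restricted to the words that may be written next. A union bound and a shift then give one map that serves a whole group of blocks. This map depends on the data, so its description is stored in extra cells, and the group must be large enough to pay for those cells yet small enough for the union bound. Finally, the groups are repeated. The constant-weight variant of En Gad, Yaakobi, Jiang and Bruck \cite{EYJB15} follows the same route. We keep only the count of the words that may be written next, and the final repetition. All the steps in between, including the leftover hash lemma, are replaced by Lemma~\ref{lem:greedy}, which we prove from scratch in a few lines.

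Other capacity achieving constructions prove different statements. The polar WOM codes of Burshtein and Strugatski \cite{BS13} allow any number of writes but have a positive probability of failure. The capacity achieving codes of Chee, Kiah, Vardy and Yaakobi \cite{CKVY20} are for two writes.

The technique that we use is classical. Random labelings of states are the standard way to show that good rewriting codes exist \cite{RS82,AZ89,FV99}. Our greedy rule is an instance of the potential method of Erd\H{o}s and Selfridge \cite{ES73}; see also Raghavan \cite{Rag88}. Lemma~\ref{lem:greedy} is a set-system form, with a weaker constant, of the theorem of Feige, Halld\'orsson, Kortsarz and Srinivasan \cite{FHKS02} that large domatic partitions can be found in polynomial time. Closest to our use of it is the work of Wadayama, Izumi and Ono \cite{WIO15}. They cast code design for a general state transition graph as a domatic partition problem and approximate it using the local lemma, but do not treat the WOM capacity region or its block length. We claim no novelty for the lemma itself. Our contribution is the observation that it suffices for Theorem~\ref{thm:main}, with all of its parameters.

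\subsection{Notation}

We write $[M]=\{1,\ldots,M\}$, and identify $[2^k]$ with $\B^k$. The logarithm $\log$ is binary, $\ln$ is natural, and entropies are in bits. The binary entropy function is $H(p)=-p\log p-(1-p)\log(1-p)$, with $0\log 0=0$.

\section{Capacity achieving $t$-write WOM codes}

\subsection{Our approach}

We fix in advance the number of zeros that a block of $n$ cells has after each round. A state $w$ then has a set $Y_w$ of permitted successors, whose size is a binomial coefficient. A decoder is a labeling of states by messages, and all that we need is that every message appear as a label in every $Y_w$. The encoder can then scan $Y_w$ for the label it wants.

There can be at most $|Y_w|$ messages, and this bound matches the rates in \eqref{eq:region}. The greedy labeling handles about $|Y_w|/(2n)$ messages. It therefore loses only $O(\log n)$ bits in each round.

\subsection{Greedy labelings}

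\begin{lemma}\label{lem:greedy}
Let $V$ and $W$ be nonempty finite sets and $M$ a positive integer. For each $w\in W$ let $Y_w\subseteq V$ satisfy
$$|Y_w|>M\log(M|W|).$$
Then there is a map $D:V\to[M]$ such that $D(Y_w)=[M]$ for every $w\in W$. It can be computed deterministically in time $\poly(|V|,|W|)$.
\end{lemma}

\begin{proof}
Give each pair $(w,x)\in W\times[M]$ weight $1$, and go through the elements $y\in V$ in a fixed order. On reaching $y$, for each $x\in[M]$ let $s_x$ be the total weight of the pairs $(w,x)$ with $y\in Y_w$, and let $s=\sum_x s_x$. Then do the following.
\begin{enumerate}
\item Let $D(y)$ be the first $x$ that maximizes $s_x$.
\item For every $w$ with $y\in Y_w$, set the weight of $(w,D(y))$ to zero, and multiply the weight of each $(w,x)$ with $x\neq D(y)$ by $1+1/M$.
\end{enumerate}
This removes weight $s_{D(y)}\geq s/M$ and adds weight at most $s/M$. So the total weight never exceeds its initial value $M|W|$. If some $x$ were missing from $D(Y_w)$, then, since $(1+1/M)^M\geq2$, the pair $(w,x)$ alone would end with weight
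$$(1+1/M)^{|Y_w|}\geq 2^{|Y_w|/M}>M|W|,$$
a contradiction.

For the running time, note that the hypothesis forces $M\leq|V|$, and that each weight is $0$ or $(1+1/M)^j$ with $j\leq|V|$. After scaling by $M^{|V|}$ all weights are integers with $\poly(|V|)$ bits, so the arithmetic can be done exactly.
\end{proof}

\subsection{The basic construction}\label{sec:basic}

To take care of rounding we use a crude form of Stirling's formula. Let $F(s)=s\ln s-s=\int_0^s\ln u\,du$. If $n\geq3$, $d\geq1$ and $m\in[0,n]$ are integers, and $s\in[0,n]$ is a real number with $|m-s|\leq d$, then
\begin{equation}\label{eq:stirling}
|\ln m!-F(s)|\leq(d+2)\ln n.
\end{equation}
Indeed, comparing the sum with the integral gives $0\leq\ln m!-F(m)\leq1+\ln n$, and the integral of $|\ln u|$ over each of $[0,1],\ldots,[n-1,n]$ is at most $\ln n$.

\paragraph{Basic WOM scheme:}
Fix $0<\epsilon\leq1/2$ and $(R_1,\ldots,R_t)\in C_t$, with $p_i$ and $\alpha_i$ as in \eqref{eq:region}. Let $n\geq4$ be the least integer with $11\log n\leq\epsilon n/t$. Thus $n=O\big((t/\epsilon)\log(t/\epsilon)\big)$.

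For $0\leq i\leq t$ put $z_i=\lfloor\alpha_i n\rfloor$, and let $V_i\subseteq\B^n$ be the set of words with exactly $z_i$ zeros, in lexicographic order. Note that $V_0=\{\vec0\}$ and $z_0\geq z_1\geq\cdots\geq z_t$. In round $i$, for $w\in V_{i-1}$, let $Y_w=\{y\in V_i : y\geq w\}$. Every such set has size
$$L_i=\binom{z_{i-1}}{z_i}\geq1.$$
The messages of round $i$ are the strings of
$$k_i=\max\left\{0,\left\lfloor\log\frac{L_i}{2n}\right\rfloor\right\}$$
bits.
\begin{itemize}
\item {\bf Decoding:} $D_i$ is the map computed by Lemma~\ref{lem:greedy} for $W=V_{i-1}$, $V=V_i$ and $M=2^{k_i}$. (If $k_i=0$ there is only one message, and $D_i$ is the constant map.)
\item {\bf Encoding:} $E_i(w,x)$ is the first $y\in Y_w$ with $D_i(y)=x$.
\end{itemize}

\paragraph{Analysis:}
\begin{itemize}
\item {\bf Correctness:} If $k_i>0$ then $M\leq L_i/(2n)<2^n$ and $|W|\leq2^n$, so
$$M\log(M|W|)<2nM\leq L_i.$$
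Hence the lemma applies, and the word $y$ that the encoder looks for exists. If $k_i=0$ it exists because $Y_w\neq\emptyset$. In both cases $y$ lies in $V_i$, is above $w$, and decodes to $x$.

\item {\bf Rate:} Put $u=\alpha_{i-1}n$. The integers $z_{i-1}$, $z_i$ and $z_{i-1}-z_i$ are within $1$ of $u$, $(1-p_i)u$ and $p_iu$, respectively. Three applications of \eqref{eq:stirling} give
$$\ln L_i\geq F(u)-F((1-p_i)u)-F(p_iu)-9\ln n=uH(p_i)\ln2-9\ln n.$$
By \eqref{eq:region}, $\log L_i\geq nR_i-9\log n$. Therefore
$$k_i\geq\log L_i-\log n-2\geq nR_i-11\log n\geq n(R_i-\epsilon/t).$$

\item {\bf Complexity:} Given $n$, $z_{i-1}$ and $z_i$, we list the sets $Y_w$, run the algorithm of the lemma, and scan each $Y_w$ for each message. All the sets involved have at most $2^n$ elements, so this produces the complete tables of $D_i$ and $E_i$ in time $2^{O(n)}$.
\end{itemize}

We have proved the following.

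\begin{theorem}\label{thm:basic}
There is an absolute integer constant $C\geq2$ for which the following holds. For all $t\geq1$, $0<\epsilon\leq1/2$ and $(R_1,\ldots,R_t)\in C_t$, the basic scheme is a $t$-write WOM code whose $i$th round has rate at least $R_i-\epsilon/t$. Its length $n=O((t/\epsilon)\log(t/\epsilon))$ depends only on $t$ and $\epsilon$. Computing the tables of a round from scratch, and then encoding or decoding a block, takes time at most $T=2^{Cn}=(t/\epsilon)^{O(t/\epsilon)}$.
\end{theorem}

\subsection{The full construction}\label{sec:full}

Divide a memory of $N=nB$ cells into $B$ blocks. In round $i$, cut a message of $Bk_i$ bits into $B$ pieces, and store one piece in each block using the basic scheme.

\begin{theorem}\label{thm:full}
This is a $t$-write WOM code whose $i$th round has rate at least $R_i-\epsilon/t$.
\begin{enumerate}
\item If $B=\lceil T^{1/\delta}\rceil$, then $N\leq(t/\epsilon)^{O(1+t/(\delta\epsilon))}$, and encoding and decoding take time $N^{1+\delta}$.
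\item If $B=T$, then $N\leq(t/\epsilon)^{O(t/\epsilon)}$, and encoding and decoding take time $O(N)$ on a RAM with words of $\Theta(\log N)$ bits.
\end{enumerate}
Both time bounds include the computation of the tables.
\end{theorem}

\begin{proof}
Correctness holds block by block, and round $i$ has rate $Bk_i/N=k_i/n$. In the first case $N\leq2nT^{1/\delta}$, and treating each block from scratch takes total time $BT\leq B^{1+\delta}\leq N^{1+\delta}$. In the second case we compute the tables once, in time $O(T)$. A table address has at most $2n\leq\log N$ bits, so each block costs $O(n)$ further steps. The total is $O(T+nB)=O(N)$.
\end{proof}

The first item is Theorem~\ref{thm:main}.

\subsection{Larger alphabets}

Lemma~\ref{lem:greedy} makes no reference to the alphabet, so only the choice of the sets $V_i$ and the count $L_i$ change. To round consistently over all the writes we use the integrality theorem for flows \cite{FF62}: for every real circulation $f$ in a directed graph there is an integer circulation $c$ with $\lfloor f\rfloor\leq c\leq\lceil f\rceil$ on every arc. For rational $f$, such a $c$ can be found in polynomial time.

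\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $\pi_i(a)=\Pr[X_i=a]$. Take a graph with a node $(i,a)$ for each $0\leq i\leq t$ and each level $a$, and one more node $*$. Send $f_i(a,b)=n\pi_{i-1}(a)(S_i)_{b,a}$ units from $(i-1,a)$ to $(i,b)$, send $n\pi_t(b)$ units from $(t,b)$ to $*$, and send $n$ units from $*$ to $(0,0)$. Round this circulation to an integer one. Let $c_i(a,b)$ be the rounded value of $f_i(a,b)$, and let $m_i(a)$ be the rounded flow through $(i,a)$. Rounding does not change integer values, so $m_0(0)=n$, $\sum_a m_i(a)=n$ for every $i$, and $c_i(a,b)=0$ when $b<a$.

Let $V_i$ consist of the words of length $n$ with $m_i(a)$ cells at level $a$, for every $a$. From any $w\in V_{i-1}$ we reach a word of $V_i$ above $w$ by moving $c_i(a,b)$ cells from level $a$ to level $b$, for all $a$ and $b$. Let $Y_w$ be the set of words reached in this way. Its size is
$$L_i=\frac{\prod_a m_{i-1}(a)!}{\prod_{a,b}c_i(a,b)!}.$$
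We have $|c_i(a,b)-f_i(a,b)|\leq1$ and $|m_{i-1}(a)-n\pi_{i-1}(a)|\leq q$, so \eqref{eq:stirling} gives
\begin{align*}
\ln L_i&\geq\sum_aF(n\pi_{i-1}(a))-\sum_{a,b}F(f_i(a,b))-\big(q(q+2)+3q^2\big)\ln n\\
&\geq nh_i\ln2-5q^2\ln n.
\end{align*}
Put $k_i=\max\{0,\lfloor\log(L_i/(2qn))\rfloor\}$ and $M=2^{k_i}$. If $k_i>0$ then $M\log(M|V_{i-1}|)<2nM\log q\leq L_i$, so $D_i$ and $E_i$ can be defined as before. Since $k_i\geq nh_i-O(q^2\log n)$, some $n=O_q((t/\epsilon)\log(t/\epsilon))$, independent of the matrices, gives $k_i/n\geq h_i-\epsilon/t$. The tables take time $T=q^{O(n)}$ to compute, and repeating the block as in Section~\ref{sec:full} gives the stated length and running time.

Finally, consider any scheme of length $N'$ that realizes $S_1,\ldots,S_t$. Before round $i$ it has $N'\pi_{i-1}(a)$ cells at level $a$. From a given state, distinct messages lead to distinct words. The number of such words is at most a product of $q$ multinomial coefficients, and by the usual entropy bound this product is at most $2^{N'h_i}$. So the rate of that scheme is at most $\sum_ih_i$, while ours is at least $\sum_ih_i-\epsilon$.
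\end{proof}

\section{Discussion}

The simplification comes from letting the decoder be an arbitrary table. One table then serves all states and all messages at once, so the encoder has nothing to tell the decoder, and blocks need not be grouped. Building the table takes time $2^{O(n)}$, which the encoder of \cite{Shp14} already spends on its search.

Hashing keeps one advantage, which lies outside Theorem~\ref{thm:main}. Its decoder is given by a formula. The intermediate scheme of \cite{Shp14}, of length $\poly(t/\epsilon)$, can therefore be decoded in polynomial time, although its encoder takes time $(t/\epsilon)^{O(t/\epsilon)}$. At that length, our decoder and our encoder both take time $(t/\epsilon)^{O(t/\epsilon)}$.

Our proof does not answer the question, raised in \cite{Shp14}, of achieving length $\poly(1/\epsilon)$ with efficient deterministic encoding and decoding. It does suggest that the exponential length in Theorem~\ref{thm:main} is what one gets without using the structure of the sets $Y_w$, since Lemma~\ref{lem:greedy} assumes nothing about them except their size.

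\end{document}
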